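\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quantum hyperbolic amplitudes and maximal volumes]{Quantum hyperbolic transition amplitudes\\ and maximal volumes}
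\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the semi-classical limit of the quantum hyperbolic transition amplitudes, the products of cyclic quantum dilogarithms that quantize sequences of flips or of cluster mutations at $\exp(2\pi i/N)$. For every sequence and generic holonomy, the exponential growth rate of the norm exists. It is the largest volume that the corresponding ideal tetrahedra can enclose. As an application, the amplitudes recover the hyperbolic volume of the mapping torus of every pseudo-Anosov diffeomorphism of a punctured surface, for $PGL_2$ and in higher rank.
\end{abstract}

\maketitle

\section{Introduction}

This paper relates two objects attached to a sequence $\w$ of flips between ideal triangulations of a punctured surface $\Sigma$, and to a framed local system $x$ on $\Sigma$, the \emph{holonomy}:
\begin{enumerate}
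\item the \emph{volume} $\Vol_\w(x)$, which is the algebraic sum of the volumes of the ideal hyperbolic tetrahedra realizing the flips;
\item the \emph{quantum hyperbolic (QH) transition amplitudes} $A_N(\w,x)$, $N>1$, which are operators made of one cyclic quantum dilogarithm at $\exp(2\pi i/N)$ for each flip.
\end{enumerate}
Both are defined for any sequence of cluster mutations, and for $x$ in a Zariski open set of \emph{regular} holonomies (Section \ref{AMP}). Put
$$V(\w)=\sup_x \Vol_\w(x).$$
Our main result is:

\begin{teo}\label{main}
Let $\w$ be any sequence of mutations. For every regular holonomy $x$ outside a countable union of proper analytic subsets,
$$\lim_{N\to\infty}\frac{2\pi}{N}\log\|A_N(\w,x)\|=V(\w).$$
For the remaining regular holonomies the upper limit is at most $V(\w)$.
\end{teo}

Thus the limit forgets the holonomy at which the amplitude is taken, and selects the holonomy of largest volume. For mapping classes this gives:

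\begin{teo}\label{pA}
Let $\varphi$ be a pseudo-Anosov diffeomorphism of a punctured surface, with mapping torus $M_\varphi$. Let $d\geq2$, and let $\w_k$ be the sequence of mutations of framed $PGL_d$-local systems that realizes $\varphi^k$. For generic $x$ and every $k\geq1$,
$$\lim_{N\to\infty}\frac{2\pi}{N}\log\|A_N(\w_k,x)\|\ \geq\ k\,\frac{d^3-d}{6}\,\Vol(M_\varphi),$$
and
$$\lim_{k\to\infty}\frac1k\lim_{N\to\infty}\frac{2\pi}{N}\log\|A_N(\w_k,x)\|=\frac{d^3-d}{6}\,\Vol(M_\varphi).$$
\end{teo}

No assumption is made on the layered triangulation of $M_\varphi$. It need not be geometric, nor carry an angle structure.

The problem of the semi-classical limit of QH state sums is due to Baseilhac and Benedetti \cite{BB07,BB11,BB15}. In \cite{BB11} they show that it contains the volume conjecture of Kashaev and Murakami--Murakami \cite{Ka,MM}, and that it cannot be solved by passing to the limit in the parameters of the state sums. They also conjecture that the QH invariants of a cusped manifold grow at the rate of its volume. For flips, the amplitudes are the intertwiners of quantum Teichm\"uller theory \cite{BL}, which are identified with QH operators in \cite{BB18}; for mutations see \cite{IY}. Bonahon, Wong and Yang \cite{BWY} conjecture that their traces have the same growth. The cases settled in the literature are very simple once-punctured torus bundles, such as the figure-eight knot complement \cite{BWY,BBA}. There the limit is already seen to be independent of the holonomy \cite{BBA}.

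We do not prove these conjectures. They concern traces at $\varphi$-invariant holonomies, and those holonomies may lie in the exceptional set of Theorem \ref{main}. What we obtain is the exact limit before the two ends of the mapping cylinder are glued, for all surfaces and all mapping classes.

The proof does not use the saddle point method. In Section \ref{TRANSFER} we express a state sum at level $N+1$ through state sums at level $N$, with coefficients that are meromorphic in $1/N$. These coefficients are state integrals of Faddeev's quantum dilogarithm. The link between state integrals and roots of unity is due to Garoufalidis and Kashaev \cite{GK}, who evaluated one-dimensional integrals at rational points. The idea that state integrals compare different roots of unity is the cocycle of Garoufalidis and Zagier \cite{GZ}; see also \cite{GW}.

The main difficulty is that the gluing equations have solutions at infinity, whose volumes are not those of any holonomy. They produce poles in the recursion. In Section \ref{REC} we remove these poles by means of the quantum Laurent phenomenon. Theorem \ref{main} is proved in Section \ref{PROOF}, and Theorem \ref{pA} in Section \ref{TORI}. The analysis of state integrals is postponed to Section \ref{INT}.

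\medskip
\noindent{\bf Notations.} We put $\e(t)=\exp(2\pi it)$, $\zeta=\e(1/N)$ and $\N=\{0,1,\dots\}$. The level $N$ may be odd or even. The Bloch--Wigner function is $D(z)=\Im\mathrm{Li}_2(z)+\arg(1-z)\log|z|$. We always set
$$\hbar=1/N,\qquad \tau=1+\hbar,\qquad q=\e(\tau/2),$$
so that $q^2=\zeta$. We often treat $\hbar$ as a complex variable near $0$.

\section{Transition amplitudes}\label{AMP}

\subsection{Mutations and volumes}
Let $\Gamma$ be a lattice of rank $n$ with a skew-symmetric integral form $\langle\,,\rangle$. A \emph{seed} is a basis $(f_k)$ of $\Gamma$. The \emph{mutation} at $f_k$ replaces $f_k$ by $-f_k$, and $f_l$ by $f_l+\max(0,\langle f_l,f_k\rangle)f_k$ for $l\neq k$ \cite{FG09}. Fix a sequence $\w$ of $m$ mutations. Let $e_j\in\Gamma$ be the vector at which the $j$th mutation is performed.

A \emph{holonomy} is a point $x\in\Hom(\Gamma,\C^*)$. Put $x_0=x$ and
\begin{equation}\label{orbit}
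z_j=1+x_{j-1}(e_j),\qquad x_j(\gamma)=x_{j-1}(\gamma)\,z_j^{\langle e_j,\gamma\rangle}.
\end{equation}
The values of $x_j$ on the $j$th seed are the usual mutated coordinates. We call $x$ \emph{regular} if no $z_j$ vanishes, and then we set
$$\Vol_\w(x)=\sum_j D(z_j).$$

Extend the form to $\Gamma\oplus\Gamma^*$ by $\langle\gamma,g\rangle=g(\gamma)$ and $\langle g,g'\rangle=0$. Let $\T$ be the quantum torus of this lattice over $\Z[q^{\pm1}]$, so that $X^fX^{f'}=q^{\langle f,f'\rangle}X^{f+f'}$. Let $\mu_j$ be the automorphism of its skew field given by conjugation by $\Psi(X^{e_j})$, where $\Psi(q^2X)=(1+qX)\Psi(X)$.

Denote by $G_j\subset\Gamma^*$ the opposite of the basis dual to the $j$th seed. It contains a vector $g_j$ with $g_j(e_j)=1$. We will use the following fact:
\begin{equation}\label{laurent}
\mu_l\mu_{l+1}\cdots\mu_j(X^g)\in\T\qquad\text{for } g\in G_j,\ 1\leq l\leq j.
\end{equation}
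Indeed, take as frozen variables the monomials that commute with $\Gamma$. Up to a frozen monomial, the left side is then a quantum cluster variable of the $j$th seed, written in the $(l-1)$th cluster. So \eqref{laurent} is the quantum Laurent phenomenon \cite[Corollary 5.2]{BZ}.

\subsection{The amplitudes}
Choose an integral bilinear form $B$ with $B(\gamma,\delta)-B(\delta,\gamma)=\langle\gamma,\delta\rangle$, and with $B(f_k,f_k)$ odd on the initial seed. Mutations preserve this parity, so every $B(e_j,e_j)$ is odd. We are free to add to $B$ any symmetric form with even coefficients.

Let $\Tt_N$ be the $C^*$-algebra with basis the unitaries $T_\gamma$, $\gamma\in\Gamma/N\Gamma$, and product $T_\gamma T_\delta=\zeta^{B(\gamma,\delta)}T_{\gamma+\delta}$. The elements $U^\gamma=q^{B(\gamma,\gamma)}T_\gamma$ satisfy
$$U^\gamma U^\delta=q^{\langle\gamma,\delta\rangle}U^{\gamma+\delta},\qquad U^{N\gamma}=1.$$
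Hence $\Tt_N$ and the $U^\gamma$ do not depend on $B$.

A \emph{marking} of a regular holonomy is a choice of logarithms $s\in\Gamma^*\otimes\C$ and $a\in\C^m$, with $\e(s)=x$ and $\e(a_j)=z_j$. Put
$$s_j=s+\sum_{l\leq j}a_l\langle e_l,\cdot\rangle,\qquad b_j=s_{j-1}(e_j)+\tfrac12 .$$
Then $\e(a_j)+\e(b_j)=1$, so the cyclic quantum dilogarithm
\begin{equation}\label{cyc}
c_j(k)=\e(b_jk/N)\prod_{l=1}^k\bigl(1-\e((a_j+l)/N)\bigr)^{-1}
\end{equation}
is $N$-periodic. The \emph{transition amplitude} is
$$A_N(\w,x)=\Psi_1\cdots\Psi_m\in\Tt_N,\qquad \Psi_j=\sum_{k\bmod N}c_j(k)\,U^{ke_j}.$$
Theorem \ref{main} holds for every marking, so we omit the marking from the notation. Let $\mathsf r_s$ be the representation $X^\gamma\mapsto\e(s(\gamma)/N)U^\gamma$.

\begin{lem}\label{inter}
The operator $\Psi_j$ is invertible, and $\mathsf r_{s_{j-1}}\circ\mu_j=\Psi_j\,\mathsf r_{s_j}\Psi_j^{-1}$. The geometric mean of the moduli of its eigenvalues is $\exp O(\log N)$.
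\end{lem}

\begin{proof}
By \eqref{cyc}, the function $\hat c(U)=\sum c_j(k)U^k$ on $N$th roots of unity satisfies
$$\e(a_j/N)\,\hat c(\zeta U)=\bigl(1+q\,\e(s_{j-1}(e_j)/N)\,U\bigr)\,\hat c(U).$$
The factors do not vanish, and the first two claims follow.

Both $\log|c_j(k)|$ and $-\log|\hat c(\zeta^k)/\hat c(1)|$ equal $\frac N\pi\Lambda(\pi k/N)+O(\log N)$, where $\Lambda$ is the Lobachevsky function. Since $\Lambda$ is odd and $\pi$-periodic, Parseval's identity gives $\log|\hat c(1)|=O(\log N)$. Since $\Lambda$ has mean zero, the last claim follows.
\end{proof}

So $A_N$ implements the quantum mutations. The limit in Theorem \ref{main} is unchanged if $A_N$ is normalized to have determinant of modulus $1$ in the regular representation. Its norm is the largest of its norms in the irreducible representations of $\Tt_N$; for a surface, this is a maximum over the puncture weights.

\subsection{State sums}\label{SUMS}
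We use Faddeev's quantum dilogarithm \cite{Fa} in the following normalization. The function $S_\tau(u)$ is meromorphic, tends to $1$ as $\Im u\to+\infty$, and satisfies
\begin{equation}\label{fadd}
S_\tau(u+\tau)=(1-\e(u))S_\tau(u),\qquad S_\tau(u+1)=(1-\e(u/\tau))S_\tau(u).
\end{equation}
Its poles are at $-\N-\tau\N$ and its zeros at $1+\tau+\N+\tau\N$. For $\tau=1$,
\begin{equation}\label{S1}
\log S_1(u+1)=u\log(1-\e(u))+\frac1{2\pi i}\mathrm{Li}_2(\e(u)).
\end{equation}

Let $Q$ be a symmetric integral $m\times m$ matrix, with columns $Q_j$. Let $a,b\in\C^m$ be \emph{any} vectors with $\e(a_j)+\e(b_j)=1$, and put $p=b-Qa$. The function $\psi_N(k)=q^{k\cdot Qk}\prod_jc_j(k_j)$ is $N$-periodic on $\Z^m$. For a Laurent polynomial $f(z_1,\dots,z_m)$ define
$$\ell_N(f;p)=\mathfrak n_N\sum_{k\in(\Z/N)^m}\psi_N(k)\,f\bigl(\e((a+k)/N)\bigr),$$
$$\mathfrak n_N=\e\Bigl(\frac{a\cdot Qa/2+p\cdot a}{N}\Bigr)\prod_{M<N}\prod_jS_{1+1/M}\Bigl(1+\frac{1+a_j}{M}\Bigr).$$
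By \eqref{S1} we have $|S_1(1)|=1$. Hence $\log|\mathfrak n_N|=o(N)$, locally uniformly. For fixed $a$ and $k\in\Z^m$,
\begin{equation}\label{shift}
\ell_N(z^kf;p)=\ell_N(f;p+k).
\end{equation}
Put $t=p/N$. Summation by parts shows that $\ell_N$ vanishes on the space $\Rr$ spanned by the elements
\begin{equation}\label{rel}
R_jf=(1-z_j)f-q^{Q_{jj}}\e(t_j)\,z^{Q_j}\,f(z_1,\dots,q^2z_j,\dots,z_m).
\end{equation}
The operators $R_j$ commute. At $\hbar=0$ they reduce to the \emph{gluing equations}
\begin{equation}\label{glue}
1-z_j=(-1)^{Q_{jj}}\e(t_j)\,z^{Q_j}.
\end{equation}

For the amplitude we take $Q_{lj}=B(e_l,e_j)$ for $l\leq j$. Multiplying out gives
$$A_N=\sum_k\psi_N(k)\,T_{\sum k_je_j}.$$
A form $g\in\Gamma^*\otimes\C$ is identified with the vector $(g(e_j))_j$ when it is added to an element of $\C^m$. We denote by $\mathcal E\subset\C^m$ the subspace of these vectors. For $g\in\Gamma^*$ we put $y^g=\prod_jz_j^{g(e_j)}$, so that $y$ is a point of $\Gamma\otimes\C^*$. Substituting the value of $b$ gives
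\begin{equation}\label{honest}
p_j=\tfrac12+P(e_j),\qquad P=s-B\bigl(\cdot,\textstyle\sum a_le_l\bigr).
\end{equation}
Thus the parameters of amplitudes lie in the affine subspace $\frac12+\mathcal E$. For these parameters we write $\ell_N(f;P)$.

Up to normalization, the numbers $\ell_N(y^g;P)$ are the Fourier transform of the coefficients of $A_N$ in the basis $T_\gamma$. Identifying $\Gamma^*$ with $\Z^n$, we get
\begin{equation}\label{norm}
\log\|A_N\|=\log\max_{g\in[0,N)^n}|\ell_N(1;P+g)|+o(N).
\end{equation}

\subsection{Consequences of the Laurent phenomenon}
Put $\kappa_j=(g_j(e_1),\dots,g_j(e_j),0,\dots,0)$. Let $\Kk\subset\Z^m$ be the monoid generated by the $\kappa_j$ and by $\Gamma^*$. It generates $\Z^m$ as a group, because $g_j(e_j)=1$.

\begin{lem}\label{laurentrel}
Let $t=\nu+\hbar/2$ with $\nu\in\Gamma^*\otimes\C$, and put $v=\e(\nu)$.

(1) For $\kappa\in\Kk$, the monomial $z^\kappa$ is congruent modulo $\Rr$ to a Laurent polynomial in $q,v,y$.

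(2) For $g\in G_m$ there is a Laurent polynomial $F_g(q,v,y)$ such that
$$y^{g'}\bigl(y^g-F_g(q,q^{2g'}v,y)\bigr)\in\Rr\qquad\text{for all } g'\in\Gamma^*.$$
Moreover $F_g(-1,v,y)$ is a Laurent polynomial in $x$, where $x(\gamma)=v^\gamma y^{B(\gamma,\cdot)}$.
\end{lem}

\begin{proof}
Define linear maps $I_j$ on $\T$ by
$$I_j(X^gX^\gamma)=q^{B(\gamma,\gamma)}\,v^\gamma\,y^{B(\gamma,\cdot)}\prod_{l\leq j}z_l^{\langle e_l,g+\gamma\rangle}.$$
We have $\e(t_j)=-qv^{e_j}$ and $z^{Q_j}=y^{B(e_j,\cdot)}\prod_{l<j}z_l^{\langle e_l,e_j\rangle}$. So the relation \eqref{rel} for $f=I_{j-1}(Y)z_j^k$ reads
\begin{equation}\label{step}
I_{j-1}(Y)\,z_j^{k+1}\equiv I_{j-1}\bigl(Y(1+q^{2k+1}X^{e_j})\bigr)\,z_j^k\pmod\Rr,\qquad k\in\Z.
\end{equation}
This congruence may be multiplied by any monomial in the variables other than $z_j$.

Let $Y$ be a combination of monomials $X^f$ with $\langle e_j,f\rangle=k$, so that $I_j(Y)=I_{j-1}(Y)z_j^k$. If $k\geq0$, then $\mu_j(Y)=Y\prod_{l=0}^{k-1}(1+q^{2l+1}X^{e_j})$. If $k<0$, then $Y=\mu_j(Y)\prod_{l=k}^{-1}(1+q^{2l+1}X^{e_j})$. In both cases \eqref{step} gives
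\begin{equation}\label{descent}
I_j(Y)\equiv I_{j-1}(\mu_jY),\qquad\text{provided that } \mu_jY\in\T.
\end{equation}
By linearity this holds for all $Y\in\T$ with $\mu_jY\in\T$.

For $g\in G_m$ we have $y^g=I_m(X^g)$. By \eqref{laurent} and \eqref{descent} it is congruent to $F_g=I_0(\mu_1\cdots\mu_mX^g)$. Multiplication by $y^{g'}$ carries the relations at $q^{2g'}v$ to the relations at $v$. This proves (2).

For (1), note that $z^{\kappa_j}I_j(Y)=I_j(X^{g_j}Y)$. Starting from $j=m$, alternately absorb the powers of $z^{\kappa_j}$ and apply \eqref{descent}. By \eqref{laurent} all the elements produced lie in $\T$. Factors $y^{g'}$ are treated as before.
\end{proof}

Let $L$ be the subvariety of the torus of pairs $(v,y)$ defined by $y^g=F_g(-1,v,y)$ for $g\in G_m$. In the coordinates $(x,y)$ it is a graph over an open subset of $\Hom(\Gamma,\C^*)$. So $L$ is closed, smooth, irreducible and of dimension $n$.

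For $t=\nu$ the equations \eqref{glue} are equivalent to \eqref{orbit}. Hence the regular holonomies form a dense open subset of $L$. By \eqref{honest}, a marked holonomy has $v$-coordinate $\e(P)$.

\medskip
\noindent{\bf Convention.} {\it The form $B$ is chosen so that $v:L\to\Hom(\Gamma,\C^*)$ is generically \'etale, and $r$ denotes its degree. Such a form is provided in Section \ref{MAX}.}
\medskip

Then, for generic $\nu$, the fibre over $\e(\nu)$ consists of $r$ regular holonomies $x^1,\dots,x^r$. The corresponding solutions $z^1,\dots,z^r$ of \eqref{glue} are nondegenerate.

\section{The transfer identity}\label{TRANSFER}

In this section $Q$, $a$ and $b$ are arbitrary, as in Section \ref{SUMS}. Put
$$E(u)=\e\Bigl(-\frac{u\cdot Qu/2+t\cdot u}{\tau}\Bigr)\prod_jS_\tau(u_j+\tau).$$
We need integrals of $E$ over $i\sqrt\tau\,\R^m$, which diverge in general. The next result is proved in Section \ref{INT}.

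\begin{prop}\label{stateint}
(1) Let $\tau$ be real and close to $1$. Multiply $E$ by rational functions of the separate variables $\e(u_j)$, without poles on the contour, and possibly freeze some variables. The integral over the other variables has a regularization which is meromorphic in $t$. It is linear, and compatible with translations and with the residue theorem. Its poles lie on hyperplanes $d\cdot t+d'\cdot u^*\in\frac12(\Z+\tau\Z)$. Here $d\neq0$ and $d'$ are integral vectors, and each $u_j^*$ is a frozen value or a pole of the $j$th factor.

(2) The regularized integral $\Ii(t,\tau)$ of $E$ itself is meromorphic in $(t,\tau)$, for $t\in\C^m$ and $\tau$ near $1$. Its poles have bounded multiplicity. They lie on the hyperplanes
$$d\cdot t\in c+\N+\tau\N$$
for finitely many pairs $(d,c)$, with $d\in\Z^m\setminus\{0\}$ and $c\in\frac12(\Z+\tau\Z)$.
\end{prop}

\begin{prop}\label{transfer}
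There are a finite set $\Ss\subset\Z^m$ and Laurent polynomials $C_{\alpha\beta}$ in $q$ and the $\e(t_j)$, depending only on $Q$, such that the functions
$$W_{k,\alpha}(t,\hbar)=\sum_{\beta\in\Ss}C_{\alpha\beta}\ \Ii(t-k-\tau\beta,\tau),\qquad k\in\Z^m,\ \alpha\in\Ss,$$
have the following properties.

(1) For large $N$ and all $k$, as meromorphic functions of $(a,b)$,
$$\ell_{N+1}(z^k;p)=\sum_{\alpha\in\Ss}W_{k,\alpha}(p/N,1/N)\ \ell_N(z^\alpha;p).$$

(2) Let $\tau=1$. On the variety of solutions $z=\e(u)$ of \eqref{glue},
$$E(u)\,z^k=\sum_{\alpha\in\Ss}W_{k,\alpha}(t,0)\,z^\alpha .$$
If $t$ is real, then $|E(u)|\prod_j|z_j|^{t_j}=\exp\bigl(\frac1{2\pi}\sum_jD(z_j)\bigr)$.
\end{prop}

\begin{proof}
Let $\mathsf S_j$ be the translation $u_j\mapsto u_j+\tau$. By \eqref{fadd} we have $\mathsf S_jE=h_jE$, where
$$h_j=q^{-Q_{jj}}\,\e(-t_j-Q_j\cdot u)\,\bigl(1-q^2\e(u_j)\bigr).$$
The operators $\mathsf D_j=1-h_j\mathsf S_j$ commute, and $E\,\mathsf D_j=(1-\mathsf S_j)E$.

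In case (1) put $\Ll=(a+\Z^m)/N$ and $\psi(u)=\mathfrak n_N\psi_N(Nu-a)$. Since $1/N=\tau-1$, the equations \eqref{fadd} show that $E\psi$ is the summand of $\ell_{N+1}$. In case (2) put $\Ll=u+\Z^m$ and $\psi=1$. In both cases $\Ll=\prod\Ll_j$ is invariant under translation by $1$ and by $\tau$ in each variable. The function $\psi$ is $1$-periodic, and $\mathsf D_j\psi=0$. We must show that
\begin{equation}\label{goal}
\sum_{u\in\Ll/\tau\Z^m}E(u)\psi(u)\,\e(k\cdot u/\tau)=\sum_\alpha W_{k,\alpha}\sum_{u\in\Ll/\Z^m}\psi(u)\,\e(\alpha\cdot u).
\end{equation}
Replacing $t$ by $t-k$ does not change $h_j$, so we may take $k=0$.

Let $\mathsf A_j$ be the ring of Laurent polynomials in $\e(u_j)$. Let $\mathsf B_j$ be the space of rational functions of $\e(u_j)$ whose finite poles are simple and lie on $\Ll_j$. Let $\mathsf C_j$ be the space of $1$-periodic functions on $\Ll_j$. We have an exact sequence
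$$0\to\mathsf A_j\to\mathsf B_j\xrightarrow{2\pi i\,\mathrm{Res}}\mathsf C_j\to0,\qquad\text{split by}\quad \varkappa_jf=\sum_{w\in\Ll_j/\Z}\frac{f(w)\,\e(w)}{\e(u_j)-\e(w)}.$$
Form the Koszul complex of the $\mathsf D_j$ with values in the complex $\bigotimes_j[\mathsf B_j\to\mathsf C_j]$. Its components are indexed by pairs $(J,J')$ of subsets of $\{1,\dots,m\}$. Here $J$ lists the factors $\mathsf C_j$, and $J'$ is the Koszul index.

We define a linear form $I$ in total degree $m$. It vanishes unless $J'$ is the complement of $J$. In that case $I(f)$ is obtained from $Ef$ by summing over the points of $\Ll_j$ with $0<\Re u_j<\tau$ for $j\in J$, and integrating over $i\R$ for $j\in J'$. By the residue theorem, the integral of $E\,\mathsf D_jf=(1-\mathsf S_j)(Ef)$ in $u_j$ is $-2\pi i$ times the sum of the residues of $Ef$ in this strip. So, with the usual signs for a tensor product, $I$ vanishes on coboundaries.

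The integrals that occur are finite for generic $\Ll$. Indeed, by Proposition \ref{stateint} (1), a pole would impose a condition on the base point of $\Ll$. This condition is affine in the $\log(1-\e(a_j))$ and the $a_j$ (in case (2), replace $a$ by $u$). The logarithms appear with coefficients $d\neq0$, so the condition is not identically satisfied.

Now $\psi$ is a cocycle, and $I(\psi)$ is the left side of \eqref{goal}. Apply in turn the connecting homomorphisms of the $m$ exact sequences. This shows that $\psi$ is cohomologous to a Laurent polynomial $\Pi\in\bigotimes\mathsf A_j$ of Koszul degree $m$.

The $j$th connecting homomorphism is the commutator of the Koszul differential with $\varkappa_j$. The map $\varkappa_j$ commutes with translations. Its commutator with multiplication by $\e(lu_j)$ is
$$f\mapsto\sum_wf(w)\,\e(w)\,\frac{\e(lu_j)-\e(lw)}{\e(u_j)-\e(w)}.$$
This is a finite sum of monomials multiplied by moments of $f$. Translations multiply moments by powers of $q^2$. Hence
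$$\Pi=\sum_{\alpha,\beta\in\Ss}C_{\alpha\beta}\ \e(\beta\cdot u)\sum_{w\in\Ll/\Z^m}\psi(w)\,\e(\alpha\cdot w),$$
where $\Ss$ and the $C_{\alpha\beta}$ depend only on $Q$. The equality $I(\psi)=I(\Pi)$ is \eqref{goal}.

Finally let $t$ be real, and write $u=u'+iu''$. By \eqref{S1} and \eqref{glue},
$$\log|S_1(u_j+1)|=D(z_j)/2\pi-2\pi u_j'(Qu'')_j.$$
The logarithm of the modulus of the Gaussian factor of $E$ is $2\pi(u'\cdot Qu''+t\cdot u'')$. Since $\log|z_j|=-2\pi u_j''$, the last formula follows.
\end{proof}

\section{A recursion for the amplitudes}\label{REC}

We return to the parameters \eqref{honest}. The subspace $\frac12+\mathcal E$ may be contained in the polar set of the $W_{k,\alpha}$. This happens through the vectors $d$ orthogonal to $\mathcal E$, which we call \emph{internal}. We now show that the amplitudes do not see these poles.

Fix a large polydisc $\Omega\subset\Gamma^*\otimes\C=\C^n$, of radius $r+3$ say. Let $\Oo$ be the ring of meromorphic functions of $(\nu,\hbar)$ near $\overline\Omega\times\{0\}$ with no pole along $\hbar=0$. It is a discrete valuation ring with uniformizer $\hbar$.

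Choose $g^1=0,g^2,\dots,g^r\in\Gamma^*$ such that the $y^{g^l}$ are a basis of the functions on the generic fibre of $v$. Put
$$Z_N(P)=\bigl(\ell_N(y^{g^l};P)\bigr)_{l}\in\C^r.$$
This vector depends on the marked holonomy, and not only on $P$.

\begin{prop}\label{recursion}
There are matrices $\mathsf W$ and $\mathsf T_g$, $g\in\Gamma^*$, in $GL_r(\Oo)$ with the following properties.

(1) For large $N$ and all markings with $P\in N\Omega$,
$$Z_{N+1}(P)=\mathsf W(P/N,1/N)\,Z_N(P),\qquad Z_N(P+g)=\mathsf T_g(P/N,1/N)\,Z_N(P).$$

(2) For generic $\nu$, the matrices $\mathsf W(\nu,0)$ and $\mathsf T_g(\nu,0)$ are simultaneously diagonalizable. Their eigenvalues are the values of $E$ (for $\tau=1$, $t=\nu$) and of $y^g$ at the solutions $z^1,\dots,z^r$.

(3) For large $N$ and generic $P\in[-1,1]^nN+O(1)$, the $r$ holonomies over $\e(P)$ give linearly independent vectors $Z_N(P)$.
\end{prop}

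\begin{proof}
Consider functions of $N$ and of a generic marking with $P\in N\Omega$, modulo those that vanish for large $N$. The ring $\Oo$ acts on them through $\nu=P/N$ and $\hbar=1/N$. Let $\Vv_0$ be the $\Oo$-module spanned by the functions $\ell_N(y^g;P)$, $g\in\Gamma^*$, and put $\Vv=\Vv_0[1/\hbar]$. By Lemma \ref{laurentrel} (1), $\Vv_0$ contains $\ell_N(z^\kappa;P)$ for all $\kappa\in\Kk$. We denote this element simply by $z^\kappa$.

\smallskip
\emph{Step 1: $\Vv_0$ is finitely generated.} Fix $\eta\in\Z^m$ with $d\cdot\eta\neq0$ for all the vectors $d$ of Proposition \ref{stateint} (2). At a generic marking the gluing equations are nondegenerate. So we can deform $(a,b)$ holomorphically in such a way that $p$ becomes $p+\sigma\eta$, with $\sigma$ small. Apply Proposition \ref{transfer} (1) with $k=g\in\Gamma^*$. The coefficients are
$$W_{g,\alpha}\bigl(\nu+\hbar(\tfrac12+\sigma\eta),\hbar\bigr).$$

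A polar hyperplane with $d$ not internal gives a denominator that is nonzero for $\sigma=\hbar=0$ and generic $\nu$. The polar hyperplanes with $d$ internal do not depend on $g$, because $d\cdot g=0$. Only finitely many of them meet $\hbar=0$, and each of those gives a denominator $\hbar(\sigma\,d\cdot\eta+c')$ with $c'$ constant.

Hence there is an integer $M$, \emph{independent of $g$}, such that the coefficients have poles of order at most $M$ at $\sigma=0$, with Laurent coefficients in $\hbar^{-M}\Oo$. Take the constant term in $\sigma$. It expresses $\ell_{N+1}(y^g)$ as a combination, with coefficients in $\hbar^{-M}\Oo$, of the finitely many derivatives $\partial_\sigma^l\ell_N(z^\alpha)$ with $l\leq M$ and $\alpha\in\Ss$. So $\Vv_0$ lies in a finitely generated module, and is itself finitely generated.

\smallskip
\emph{Step 2: $\Vv_0$ is free of rank $r$.} Let $\Vv_0'$ be the quotient of the group algebra $\Oo[\Gamma^*]$ by the relations of Lemma \ref{laurentrel} (2). It surjects onto $\Vv_0$. The quotient $\Vv'_0/\hbar$ is the algebra of functions on the generic fibre of $v$. By Step 1 and Nakayama's lemma, the $y^{g^l}$ generate $\Vv_0$. With \eqref{shift} this gives the matrices $\mathsf T_g$. They reduce to multiplication by $y^g$ at $\hbar=0$.

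Next we prove (3). Suppose that a linear combination of the $r$ vectors $Z_N(P)$ vanishes. Applying the matrices $\mathsf T_g$ for $\pm g$ in a basis, we see that the same combination of the functionals $\ell_N$ vanishes on $y^g$ for all $g\in[0,rN)^n$. Each of these functionals is nonzero on some $y^g$ with $g\in[0,N)^n$, because $A_N$ is invertible. Each is multiplied by a scalar when $g$ is increased by $Ng'$, namely the value of $y^{g'}$ at its holonomy. The $r$ holonomies have distinct $y$-coordinates. So the combination is trivial.

It follows that the $y^{g^l}$ are a basis of $\Vv_0$. Therefore $\Vv_0'/\hbar^M\to\Vv_0/\hbar^M$ is an isomorphism for every $M$.

\smallskip
\emph{Step 3: the shift $N\mapsto N+1$ preserves $\Vv$.} Call $\kappa\in\Kk$ \emph{deep} if $\kappa+\Ss\subset\Kk$ and if none of the functions $W_{g^l,\alpha}(\nu+\hbar(\frac12+\kappa),\hbar)$ is identically polar. The deep vectors include a translate of $\Kk$ minus finitely many affine hyperplanes. For deep $\kappa$, Proposition \ref{transfer} (1) at the parameter $p+\kappa$ gives
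\begin{equation}\label{deep}
\ell_{N+1}(z^\kappa y^{g^l})=\sum_\alpha W_{g^l,\alpha}\bigl(\nu+\hbar(\tfrac12+\kappa),\hbar\bigr)\ \ell_N(z^{\kappa+\alpha}).
\end{equation}
The right side lies in $\Vv$. The elements $z^\kappa y^{g^l}$ are a basis of $\Vv_0$, because $z^\kappa$ does not vanish on the generic fibre. So the shift defines a map $\mathsf E:\Vv\to\Vv$. It is semilinear for the substitution $(\nu,\hbar)\mapsto(\nu/\tau,\hbar/\tau)$. Its matrix is $\mathsf W$, which a priori has a pole at $\hbar=0$.

\smallskip
\emph{Step 4: the leading term of $\mathsf W$.} Fix a generic $\nu^0$. Each solution $z^\rho$ extends to a solution $z^\rho(t)$ of \eqref{glue} for all $t\in\C^m$ near $\nu^0$. Near $z^\rho(t)$ the commuting operators $R_j$ are $\hbar$-deformations of a system of coordinates. So their Koszul complex, on formal power series at $z^\rho(t)$, is a deformation of an exact one, and their cokernel is free of rank one. This gives a unique functional $\Theta_\rho(f;t,\hbar)$ such that
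$$\Theta_\rho(\Rr)=0,\qquad \Theta_\rho(1)=1,\qquad \Theta_\rho(f)=f(z^\rho(t))+O(\hbar).$$
Its values are formal series in $\hbar$, with coefficients holomorphic in $t$. Uniqueness gives
$$\Theta_\rho(z^kf;t)=\Theta_\rho(z^k;t)\,\Theta_\rho(f;t+\hbar k).$$

Put $t=\nu+\hbar/2$. By Lemma \ref{laurentrel} and Step 2, the $\Theta_\rho$ define functionals on $\Vv$, and they are a basis of its formal dual. Write
$$\Theta_\rho\circ\mathsf E=\sum_{\rho'}w_{\rho\rho'}\,\Theta'_{\rho'},$$
where the prime on $\Theta$ denotes the substitution above. Applying $\Theta_\rho$ to \eqref{deep} with $l=1$ gives
\begin{equation}\label{compare}
\sum_{\rho'}w_{\rho\rho'}\,\Theta'_{\rho'}(z^\kappa)=\Theta_\rho(z^\kappa)\ f_\rho\bigl(\nu+\hbar(\tfrac12+\kappa),\hbar\bigr),
\end{equation}
where
$$f_\rho(t,\hbar)=\sum_\alpha W_{0,\alpha}(t,\hbar)\,\Theta_\rho(z^\alpha;t,\hbar).$$

For generic $\nu$, the function $f_\rho$ is a formal power series in $(t-\nu,\hbar)$, divided by a product of linear forms $d\cdot(t-\nu)+c'\hbar$ with $d$ internal. So it is a sum of homogeneous rational functions, none of which has a pole along $\hbar=0$. In \eqref{compare} its component of degree $j$ contributes $\hbar^jf_{\rho,j}(\kappa)$, with $f_{\rho,j}$ rational.

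Let $j_0$ be the lowest order in $\hbar$ of the $w_{\rho\rho'}$, for fixed $\rho$. Let $\bar w_{\rho'}$ be their coefficients of order $j_0$. From \eqref{compare} we get $f_{\rho,j}=0$ for $j<j_0$, and
$$\sum_{\rho'}\bar w_{\rho'}\,(z^{\rho'})^\kappa=(z^\rho)^\kappa f_{\rho,j_0}(\kappa)\qquad\text{for all deep }\kappa.$$
The points $z^{\rho'}$ are distinct, and $\Kk$ generates $\Z^m$. By the linear independence of exponential polynomials, $\bar w_{\rho'}=0$ for $\rho'\neq\rho$, and $f_{\rho,j_0}$ is the constant $\bar w_\rho\neq0$.

So the lowest homogeneous component of $f_\rho$ is $\bar w_\rho\hbar^{j_0}$. It has no pole along $\hbar=0$, whence $j_0\geq0$. By Proposition \ref{transfer} (2), $f_\rho(t,0)$ is the value of $E$ at $z^\rho(t)$, which is holomorphic and nonzero at $t=\nu$. Hence $j_0=0$, and $\bar w_\rho$ is the value of $E$ at $z^\rho$. This proves that $\mathsf W\in GL_r(\Oo)$, and completes the proof of (1) and (2).
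\end{proof}

\section{Proof of Theorem \ref{main}}\label{PROOF}

\subsection{The maximal volume}\label{MAX}
Write the logarithm of a point $(v,y)$ as $\xi+i\theta$, with $\xi,\theta\in\R^{2n}$. Let $\omega$ be the symplectic form on $\R^{2n}$ given by the duality between $\Gamma$ and $\Gamma^*$. By \eqref{glue} and the symmetry of $Q$, the variety $L$ is Lagrangian.

We have $dD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$. Therefore, with the appropriate sign for $\omega$,
\begin{equation}\label{schlafli}
d\Vol_\w=\omega(\xi,d\theta).
\end{equation}
The right side is a smooth closed form on $L$. It is exact on a Zariski open subset, hence on $L$. So $\Vol_\w$ extends smoothly to $L$. This subsection does not use the Convention.

\begin{lem}\label{maximum}
The supremum $V(\w)$ is attained at a point of $L$ where $|v|=|y|=1$.
\end{lem}

\begin{proof}
The limit directions at infinity of $\xi(L)$ lie in a finite union of $n$-dimensional subspaces $C$ \cite{BG}. If $\xi(L)$ is contained in an $n$-dimensional subspace, then $L$ is a translate of a Lagrangian subtorus. In that case $\Vol_\w$ is constant by \eqref{schlafli}, and $\xi(L)$ contains $0$.

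Otherwise, for a dense set of points $x\in L$, the vector $\xi=\xi(x)$ lies in none of the $C$ and $C^\perp$. Then each $C\cap\xi^\perp$ maps injectively to a half-dimensional subspace of $\xi^\perp/\R\xi$. Repeating this reduction with generic vectors, we find a Lagrangian subspace $\Lambda\ni\xi$ that meets every $C$ only in $0$. The slice
$$L_\Lambda=\{x'\in L:\ \xi(x')\in\Lambda\}$$
is then compact. Let $x^*$ maximize $\Vol_\w$ on it. We claim that $\xi(x^*)=0$. The set $\{\xi=0\}\subset L$ is compact and the points $x$ are dense, so the claim proves the lemma.

Consider the local holomorphic maps $L\to\C^{2n}/\Lambda_\C$ given by the logarithm. Their fibres through points of $L_\Lambda$ lie in $L_\Lambda$. These fibres are discrete. Indeed, the points of $L_\Lambda$ with a fibre of positive dimension form a compact set, on which the strictly plurisubharmonic function $|\xi|^2$ cannot have a maximum.

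So the map is finite and open at $x^*$. For every $\theta_1\in\R^{2n}$ there is thus an arc $x(\lambda)$ in $L_\Lambda$, issued from $x^*$, along which $\dot\theta\equiv\theta_1$ modulo $\Lambda$. By \eqref{schlafli}, the derivative of $\Vol_\w$ along it is $\omega(\xi(x(\lambda)),\theta_1)$. Hence $\omega(\xi(x^*),\theta_1)\leq0$ for all $\theta_1$, and the claim follows.
\end{proof}

Fix such a point $x^*$. Adding a symmetric form $B'$ to $B$ replaces $v$ by $vy^{-B'}$, and does not affect the condition $|v|=|y|=1$. The fibres of the new map $v$ are tangent to the graph of $B'$. For generic $B'$ this graph is transverse to the Lagrangian $T_{x^*}L$. Even integral forms are Zariski dense. So we can and do choose $B$ such that \emph{$v$ is \'etale at $x^*$}. This justifies the Convention.

\subsection{Growth along rational rays}
Let $\Delta(\nu,\hbar)$ be a holomorphic function, with $\Delta(\cdot,0)\not\equiv0$, that clears the denominators of $\mathsf W^{\pm1}$ and of the $\mathsf T_g^{\pm1}$ for $g$ in a basis. Call $\nu$ \emph{good} if $\Delta(\nu,0)\neq0$. Multiplying $\Delta$ by a further factor, we may assume that over good points the fibre of $v$ consists of $r$ regular holonomies, and that Proposition \ref{recursion} (2) holds.

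\begin{lem}\label{ray}
Let $\nu\in\Omega$ be good and rational. Put $g_N=\lfloor N\nu\rfloor$ and $V_\nu=\max_\rho\Vol_\w(x^\rho)$. Then
$$\limsup_{N\to\infty}\frac{2\pi}N\log\|Z_N(P+g_N)\|\leq V_\nu,$$
locally uniformly in the marking. If $\nu\in[-1,1]^n$, then for holonomies outside a proper analytic subset the limit exists and equals $V_\nu$.
\end{lem}

\begin{proof}
Let $M$ be a common denominator of $\nu$. By Proposition \ref{recursion}, the vector $Z_N(P+g_N)$ passes from $N$ to $N+1$ by matrices that are bounded together with their inverses. From $N\in M\Z$ to $N+M$ it is multiplied by a matrix that tends, locally uniformly, to $\mathsf W(\nu,0)^M\,\mathsf T_{M\nu}(\nu,0)$. By Proposition \ref{transfer} (2), the eigenvalues of this limit have moduli $\exp(M\Vol_\w(x^\rho)/2\pi)$. The upper bound follows.

We now use Perron's theorem on asymptotically constant recursions (see \cite{Pi}). Every solution has growth rate $V_\nu$, except those in a proper subspace. This subspace is the stable space of an exponential dichotomy. It is obtained by a contraction argument, so it depends holomorphically on $P$. Hence the exceptional markings form a closed analytic subset.

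Being exceptional depends only on the holonomy. Indeed, an integral change of $a$ at fixed $P$ multiplies $\ell_N$ by a scalar $e^{o(N)}$, and an integral change of $P$ acts by a matrix $\mathsf T_g$. By Proposition \ref{recursion} (3), one of the $r$ holonomies over a generic $P$ is not exceptional. The regular holonomies form a connected manifold, so the exceptional subset is proper.
\end{proof}

\subsection{The lower bound}
The map $v$ is \'etale at $x^*$, and $|v(x^*)|=1$. So for every $\epsilon>0$ there is a good rational $\nu\in[-1,1]^n$ with $V_\nu>V(\w)-\epsilon$. The entries of $Z_N(P+g_N)$ are of the form $\ell_N(1;P+g)$. Changing $g$ by an element of $N\Gamma^*$ only multiplies them by a constant. By Lemma \ref{ray} and \eqref{norm},
$$\liminf_{N\to\infty}\frac{2\pi}N\log\|A_N\|\geq V(\w)-\epsilon$$
outside a proper analytic subset. Let $\epsilon$ run through a sequence tending to $0$.

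\subsection{The upper bound}
We must bound $Z_N(P+g)$ for all $g\in[0,N)^n$, including those for which $g/N$ is near a pole. Assume first that $v$ is \'etale at the holonomy $x$, so that $P$ is a local coordinate on markings.

Fix $\nu_0\in[0,1]^n$. Choose $\eta\in\Gamma^*$ such that $\Delta(\nu_0+\lambda\eta,0)$ does not vanish identically in $\lambda$. Write $\eta$ as a sum of basis vectors and their opposites. This gives
$$\|Z_N(P')\|\leq C\,|\Delta_\eta(P'/N,1/N)|^{-1}\,\|Z_N(P'+\eta)\|,$$
where $\Delta_\eta(\cdot,0)$ is a power of $\Delta(\cdot,0)$. By the Weierstrass preparation theorem, for $(\nu,\lambda,\hbar)$ near $(\nu_0,0,0)$,
$$|\Delta_\eta(\nu+\lambda\eta,\hbar)|\geq c\prod_{l=1}^{l_0}|\lambda-\lambda_l(\nu,\hbar)|.$$

Let $\epsilon>0$ be small, with $\nu_0+\epsilon\eta$ good. Let $|g/N-\nu_0|<\delta$, and put $K=\lfloor\epsilon N\rfloor$. Deform the marking so that $P$ becomes $P+\sigma\eta$, with $|\sigma|\leq\sigma_0$. The function $\log\|Z_N(P+g+\sigma\eta)\|$ is subharmonic in $\sigma$. So its value at $0$ is at most its mean on $|\sigma|=\sigma_0$.

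On this circle we apply the inequality above $K$ times. For any $\lambda_l\in\C$,
$$\operatorname*{mean}_{|\sigma|=\sigma_0}\ \sum_{k<K}\log\Bigl|\frac{\sigma+k}N-\lambda_l\Bigr|^{-1}=\sum_{k<K}\log\frac N{\max(\sigma_0,|k-N\lambda_l|)}\leq N\epsilon\log\frac C\epsilon+O(\log N).$$
Therefore
$$\log\|Z_N(P+g)\|\leq\max_{|\sigma|=\sigma_0}\log\|Z_N(P+g+K\eta+\sigma\eta)\|+CN\epsilon\log(C/\epsilon)+O(\log N),$$
with $C$ independent of $\epsilon$ and $\delta$.

Choose a rational $\nu$ within $\delta$ of $\nu_0+\epsilon\eta$. If $\delta$ is small with respect to $\epsilon$, we pass from $g+K\eta$ to $\lfloor N\nu\rfloor$ by $O(\delta N)$ steps that stay near this good point. This costs a factor $\exp(C_\epsilon\delta N)$. Lemma \ref{ray} then applies, and $V_\nu\leq V(\w)$.

Take $\epsilon$ small, and then $\delta$ small. We obtain, for any $\epsilon'>0$, a neighbourhood of $\nu_0$ in which
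$$\frac{2\pi}N\log\|Z_N(P+g)\|\leq V(\w)+\epsilon'\qquad\text{for large }N.$$
Finitely many such neighbourhoods cover $[0,1]^n$. With \eqref{norm} this proves the upper bound, locally uniformly on the set where $v$ is \'etale.

Every regular holonomy is the centre of a holomorphic disc whose boundary lies in that set. The maximum principle gives the upper bound at the centre. Theorem \ref{main} is proved.\hfill$\Box$

\section{Mapping tori}\label{TORI}

We recall two known facts. Put $n_d=(d^3-d)/6$, and let $v_3$ be the volume of the regular ideal tetrahedron.

\smallskip
(a) An ideal triangulation of $\Sigma$ without self-folded triangles determines a seed, whose holonomies parametrize framed $PGL_d$-local systems. A flip is a sequence of $n_d$ mutations \cite[Section 10]{FG06}. The numbers $-x_{j-1}(e_j)$ at these mutations are the $n_d$ cross-ratios obtained by projecting the four flags around the flipped edge to two-dimensional quotients \cite{DGG}.

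\smallskip
(b) The sum of the values of $D$ at these cross-ratios extends to an alternating invariant cocycle $\beta_d$ on all quadruples of flags. It satisfies $|\beta_d|\leq n_dv_3$. On the Veronese image of $\mathbb P^1(\C)$ it is $n_d$ times the hyperbolic volume \cite{BBI}.

\smallskip
For $d=2$ these facts say that a flip is a mutation, and that $\beta_2$ is the volume of an ideal tetrahedron.

Choose flips from a triangulation $\lambda$ to $\varphi(\lambda)$, through triangulations without self-folded triangles (see \cite{LF}). Let $\w_k$ be the sequence of mutations obtained from these flips and their images under $\varphi,\dots,\varphi^{k-1}$.

\begin{proof}[Proof of Theorem \ref{pA}]
By Theorem \ref{main} it suffices to prove that, for every $\epsilon>0$,
\begin{equation}\label{bounds}
k\,n_d\Vol(M_\varphi)\leq V(\w_k)\leq k\,n_d\bigl(\Vol(M_\varphi)+\epsilon\bigr)+C_\epsilon .
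\end{equation}

Put $G=\pi_1M_\varphi$ and $H=\pi_1\Sigma$, and let $\mathsf t$ generate $G/H$. Let $C_*$ be the complex of real alternating chains on the $G$-set of cusps of the universal cover. The flips from $\lambda$ to $\varphi(\lambda)$ define a chain $c$ in the coinvariants $(C_3)_H$.

A framed local system $x$ is an $H$-equivariant map from cusps to flags. It pulls $\beta_d$ back to an $H$-invariant cocycle $\beta_x$. By (a) and (b), up to a global sign,
$$\Vol_{\w_k}(x)=\beta_x\bigl((1+\mathsf t+\dots+\mathsf t^{k-1})c\bigr).$$
The sign does not affect $V(\w_k)$, because complex conjugation reverses it.

Take for $x$ the Veronese image of the hyperbolic holonomy of $M_\varphi$. Distinct cusps have distinct fixed points, so $x$ is regular. Its volume is $\pm k\,n_d\Vol(M_\varphi)$. This is the first inequality in \eqref{bounds}.

For the second, choose a $G$-equivariant map from the universal cover of the compact core of $M_\varphi$ to the set of cusps, sending each boundary component to its cusp. It sends relative singular cycles to cycles of $(C_*)_G$, without increasing the $\ell^1$-norm. The image of $c$ in $(C_3)_G$ represents the image of the fundamental class. By the Gromov--Thurston theorem \cite[Chapter 6]{Th}, it is homologous to a cycle of norm at most $(\Vol(M_\varphi)+\epsilon)/v_3$.

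Lift this cycle to a chain $c'\in(C_3)_H$ of the same norm. Then $c-c'=\partial b+(1-\mathsf t)c''$ for some chains $b$ and $c''$. Hence, for every $x$,
$$|\Vol_{\w_k}(x)|\leq n_dv_3\bigl(k\|c'\|_1+2\|c''\|_1\bigr),$$
which is the second inequality.
\end{proof}

\section{State integrals}\label{INT}

This section proves Proposition \ref{stateint}. It is independent of the others.

\subsection{Meromorphic continuation}
Call a meromorphic function $f$ on $\C$ \emph{tame} if it has the following two properties.
\begin{itemize}
\item It has no real pole, and finitely many poles in each horizontal strip.
\item At each end $x\to\pm\infty$ there is an integer $\varepsilon$ such that $f(x)e^{-i\pi\varepsilon x^2}$ has an asymptotic expansion in terms $x^ke^{\lambda x}$, with $\pm\Re\lambda\to-\infty$, uniformly in each horizontal strip.
\end{itemize}
The expansion may be finite or zero. Put $\chi(x)=\int_{-\infty}^xe^{-\pi y^2}dy$. This function is entire and tame, and $\chi(x)+\chi(-x)=1$.

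\begin{lem}\label{continuation}
Let $f_1,\dots,f_m$ be tame, each with zero expansion at one of the two ends. Then
$$J(\xi)=\int_{\R^m}e^{i\pi x\cdot Qx+2\pi i\,\xi\cdot x}\prod_jf_j(x_j)\,dx$$
converges when $\Im\xi$ is far enough inside the corresponding orthant, and it extends meromorphically to $\C^m$. Its poles lie on hyperplanes $\lf(d)=0$, where
$$\lf(w)=2\pi i\,\xi\cdot w+\sum_{j\in J_1}\lambda_jw_j+2\pi i\sum_{j\in J_2}x_j^*\,(Qw)_j .$$
Here $J_1$ and $J_2$ are disjoint, and $d$ belongs to a finite set of nonzero integral vectors. Each $\lambda_j$ is an exponent of $f_j$ at the end given by the sign of $d_j$. Each $x_j^*$ is a pole of $f_j$ with $(Qd)_j\Im x_j^*\geq0$.
\end{lem}

\begin{proof}
Put
$$V_j(w,\eta)=\int f_j(x)\,e^{-\pi(x-w)^2+2\pi i\eta(x-w)}\,dx.$$
A Gaussian integration gives, where $J$ converges,
\begin{equation}\label{packets}
J(\xi)=\det(1+iQ)^{1/2}\int_{\R^m}e^{i\pi w\cdot Qw+2\pi i\,\xi\cdot w}\prod_jV_j\bigl(w_j,(Qw)_j+\xi_j\bigr)\,dw .
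\end{equation}
Let $\xi$ range in a compact convex set that contains points of convergence. Fix a large $M$.

We first expand $V_j(w,\eta+\xi_j)$ for real $(w,\eta)$. Fix a small $c_0>0$.

In the sectors $|w|\geq c_0|\eta|$ we replace $f_j$ by a truncation of its expansion. Up to an error $O(e^{-M|(w,\eta)|})$, this gives finitely many terms
$$e^{\lambda w+i\pi\varepsilon w^2}\times\text{polynomial}\times\text{Gaussian in }\eta+\varepsilon w .$$

In the sectors $|w|\leq c_0|\eta|$ we move the contour to $\Im x=\pm M'$, where the sign is that of $\eta$. The new integral is $O\bigl(e^{-2\pi M'|\eta|+(2\pi|\varepsilon|M'+C)|w|}\bigr)$. This is within the same error if $c_0|\varepsilon|<1/2$ and $M'$ is large. The residues give finitely many terms
$$e^{2\pi i\eta(x^*-w)}\times\text{polynomial}\times\text{Gaussian in }w .$$

Each term decays like a Gaussian away from its own ray. So $V_j$ is a sum of these terms, each cut off to a half-plane $\pm w\geq0$ or $\pm\eta\geq0$, and of a remainder $O(e^{-M|(w,\eta)|})$.

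Insert this in \eqref{packets} and multiply out. In a given product, let $J_0$, $J_1$ and $J_2$ be the sets of indices that carry a remainder, a term of the first kind and a residue. The product is supported on a rational polyhedral cone $\mathsf P$. Let $\mathsf L$ be the linear map whose components are
$$w_j,\ (Qw)_j\ \ (j\in J_0),\qquad (Qw)_j+\varepsilon_jw_j\ \ (j\in J_1),\qquad w_j\ \ (j\in J_2).$$
The total quadratic phase is
$$i\pi\Bigl(w\cdot Qw+\sum_{J_1}\varepsilon_jw_j^2-2\sum_{J_2}w_j(Qw)_j\Bigr).$$
Its derivative along any $d\in\ker\mathsf L$ vanishes. So the product is a sum of terms
$$\mathbf 1_{\mathsf P}(w)\ e^{\lf(w)}\times\text{polynomial}\times G(\mathsf Lw),\qquad |G(\mathsf Lw)|\leq C_Me^{-M|\mathsf Lw|}.$$
On $\mathsf P$ we have $\Re\lf(w)\leq C|w|$, with $C$ \emph{independent of $M$}. Indeed, the later terms of the expansions only decay faster along their rays.

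We integrate first along the fibres of $\mathsf L$. They meet $\mathsf P$ in polyhedra with recession cone $\mathsf P\cap\ker\mathsf L$. A nonzero vector of this cone has a nonzero coordinate in $J_1$, so the cone is pointed. Moreover $\Re\lf<0$ on it when $\Im\xi$ is far inside the orthant.

By Brion's formula \cite{Br}, the integral of $e^{\lf}$ over such a polyhedron is a sum over its vertices $w'$ of $e^{\lf(w')}$ times rational functions of $\lf$ taken from a finite list. Triangulating the polyhedron shows that this integral becomes entire after multiplication by $\prod\lf(d)$, where $d$ runs over the extreme rays of the recession cone. Polynomial factors are obtained by differentiating in $\lf$.

The vertices lie in $\mathsf P$ and satisfy $|w'|\leq C|\mathsf Lw|$. By the maximum principle on small polydiscs in $\lf$, the entire function obtained is $O(e^{C'|\mathsf Lw|})$, with $C'$ independent of $M$. For $M>C'$ the remaining integral over $\mathsf Lw$ converges, and is holomorphic in $\xi$.
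\end{proof}

\subsection{Proof of Proposition \ref{stateint}}
For arbitrary tame functions $f_j$, insert $1=\chi(x_j)+\chi(-x_j)$ in each variable. We define the regularized integral as the sum of the $2^m$ continuations given by Lemma \ref{continuation}.

The result does not change if $\chi(x)$ is replaced by $\chi(x+c)$. Indeed, the difference of the two cut-offs has zero expansion at both ends. So its two continuations, from the two orthants, come from a common domain of convergence, and they cancel. Translation of a variable and the residue theorem are valid for each piece where it converges. Hence they are valid for the regularized integral.

Now put $u=i\sqrt\tau\,x$. The Gaussian factor of $E$ becomes $e^{i\pi x\cdot Qx+2\pi i\,\xi\cdot x}$, with $2\pi i\,\xi=2\pi t/\sqrt\tau$. The function $S_\tau(u+\tau)$ is tame. This follows by moving the contour in Faddeev's integral for $\log S_\tau$, and by using \eqref{fadd} (see \cite[Appendix A]{AK} for this integral).
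\begin{itemize}
\item As $x\to+\infty$, its expansion consists of the terms $\e(m_1u/\tau+m_2u)$, with $m_1,m_2\in\N$.
\item As $x\to-\infty$, it consists of their inverses, multiplied by $\e\bigl((u^2+(\tau-1)u)/2\tau\bigr)$.
\item Its poles are at $u\in-\tau-\N-\tau\N$.
\end{itemize}
Products with rational functions of $\e(u)$ are also tame. Freezing variables shifts $t$ by integral multiples of their values. Substituting these data in the equation $\lf(d)=0$ gives (1), as well as the list of hyperplanes in (2).

It remains to let $\tau$ vary. For fixed $M$, and for $\tau$ near $1$ outside a finite set, the poles of $S_\tau$ that we use are simple and no polynomial factors occur. Each term of \eqref{packets} then has the simple denominator $\prod\lf(d)$, which bounds the multiplicities.

The coefficients of the truncated expansions are meromorphic in $\tau$, with poles in that finite set. The error estimates are uniform. So each of the $2^m$ pieces becomes holomorphic in $(t,\tau)$ after multiplication by the linear forms and by a polynomial in $\tau$. In its domain of convergence the piece is holomorphic for all $\tau$ near $1$. Hence the polynomial in $\tau$ can be removed. This proves (2).\hfill$\Box$

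\end{document}
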